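\documentclass[12pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Kn}{K_+}
\newcommand{\Kmax}{K_{\max}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Generalized mixtures of finite mixtures and their distance from the Dirichlet process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A dynamic mixture of finite mixtures (MFM) turns into a Dirichlet process mixture as the prior on the number of components $K$ moves to infinity. We determine the total variation distance between the partitions of $N$ observations under the two models. For dynamic MFMs we obtain matching upper and lower bounds, with universal constants, for every $N$, every concentration parameter $\alpha$ and every prior on $K$. For the whole class of generalized MFMs we show that the distance is asymptotically equivalent to an explicit distance between a bivariate Gaussian mixture and a Gaussian distribution, uniformly over all priors. For fixed $\alpha$, the number of components that is necessary and sufficient is of order $(\alpha\log N)^{3/2}$. This improves the known error bound, which grows like $\log^2N$, and shows that its conjectured reduction to $\log N$ is impossible. No choice of the Dirichlet parameters lowers the exponent $3/2$. The optimal choice is a simple correction of $\alpha/K$, and it halves the number of components required.
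\end{abstract}

\section{Introduction}

This paper is concerned with the relation between Bayesian finite mixtures and Dirichlet process mixtures (DPMs). Finite mixtures with a prior on the number of components $K$, or mixtures of finite mixtures (MFMs), were studied by \citet{RG97}, \citet{MY08} and \citet{MH18}, among others. \citet{FMG21} unified these proposals in the \emph{generalized MFM}, where the weights follow a symmetric Dirichlet prior whose parameter $\gamma_K$ may vary with $K$. The choice $\gamma_K\equiv\gamma$ gives the \emph{static} MFM and the choice $\gamma_K=\alpha/K$ gives the \emph{dynamic} MFM.

In their Theorem~2.2, \citet{FMG21} write the exchangeable partition probability function (EPPF) of a dynamic MFM as the Ewens distribution of a DPM times a correction factor. For a fixed partition, this factor tends to one as the prior on $K$ moves to infinity, so that the DPM is a limiting case. For non-random $K$ this limit is classical, see \citet{GR01} and \citet{IZ02}. It does not tell us how large $K$ has to be for a given sample size $N$, nor whether $\alpha/K$ is the best sequence for this purpose.

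The best quantitative result that we know of is due to \citet{NHMMB24}. They consider non-random $K$ and $\gamma_K=\alpha/K$, and improve on an earlier, less explicit bound of \citet{IZ02}. Their Theorem~G.1 (in the numbering of the arXiv version) states that, for any component distribution, the total variation distance between the two distributions of the data is at most
\begin{align}\label{old}
\frac{C_1+C_2\log^2N+C_3\log N\log K}{K},
\end{align}
with constants depending on $\alpha$. They also give a lower bound of order $1/K$, and suggest that $\log^2N$ can probably be replaced by $\log N$, the growth rate of the number of clusters.

We show that the correct order is $(\log N)^{3/2}/K$, and we find the constant. Our first result, Theorem~\ref{thm:dyn}, is non-asymptotic. It determines the distance between a dynamic MFM and a DPM up to universal factors, without any condition on $N$, $\alpha$ or the prior $p(K)$. Our second result, Theorem~\ref{thm:gen}, covers all generalized MFMs, including those with hyperpriors. It gives their distance from a DPM up to a factor $1+o(1)$, uniformly over the class, whenever the expected number of clusters of the DPM diverges and is $o(N)$. From it we derive a necessary and sufficient condition for the two models to merge, and we identify the generalized MFM with at most $\Kmax$ components that is asymptotically closest to a DPM.

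The proofs draw on several known ideas. We use the fact that a symmetric Dirichlet prior is a Dirichlet process on $K$ points, which is also the basis of the construction of \citet{LPR20}. The normalization $(\log N)^{3/2}$ is familiar from the law of \citet{ET67} for random permutations, and for fixed $\alpha$ the Gaussian limit in Lemma~\ref{lem:clt} is closely related to the functional limit theorem of \citet{Han90}. We expand the likelihood in the manner of Le Cam, see \citet{vdV98}. Likelihood asymptotics for Pitman--Yor partitions with a discount parameter in $(0,1)$ were developed by \citet{KMK22}, whereas our expansion takes place at discount zero. The main additional work is to obtain bounds that survive mixing over an arbitrary prior and that control the relative error.

Section~\ref{sec:model} introduces the models. Section~\ref{sec:dist} contains the two main theorems, and Section~\ref{sec:prior} discusses their consequences for prior specification. Section~\ref{sec:concl} concludes. All proofs are given in Appendix~\ref{app}.

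\section{Generalized MFMs and the Ewens distribution}\label{sec:model}

\subsection{Model formulation}

Let $\pi$ be a probability distribution on $\{1,2,\ldots\}\times(0,\infty)$. We consider $N\ge2$ observations from the hierarchical model
\begin{align}\label{model}
(K,\gamma)&\sim\pi,\\
\eta_1,\ldots,\eta_K\mid K,\gamma&\sim\mathcal D_K(\gamma),\nonumber\\
\Pr\{S_i=k\mid K,\eta_1,\ldots,\eta_K\}&=\eta_k,\quad\text{independently for }i=1,\ldots,N,\nonumber\\
y_i\mid S_i=k,\vartheta_k&\sim f(\cdot\mid\vartheta_k),\quad\text{independently for }i=1,\ldots,N.\nonumber
\end{align}
Here $\mathcal D_K(\gamma)$ is the symmetric Dirichlet distribution, and the component parameters $\vartheta_k$ are independent draws from a base distribution. A generalized MFM with prior $p(K)$ and sequence $\{\gamma_K\}$ is the case where $\pi$ puts mass $p(K)$ on $(K,\gamma_K)$. A general $\pi$ also accommodates hyperpriors on the Dirichlet parameter, and we use the name generalized MFM for all these models. The prior $\pi$ may depend on $N$.

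The allocations $S_i$ induce a partition $\cC$ of $\{1,\ldots,N\}$ into $\Kn$ clusters of sizes $N_1,\ldots,N_{\Kn}$. We write $P_{K,\gamma}$ for its distribution given $(K,\gamma)$, and $P_\pi=\int P_{K,\gamma}\,d\pi$ for its marginal distribution. We write $Q_\alpha$ for the Ewens distribution, that is, the distribution of the partition under a DPM with concentration parameter $\alpha$.

\subsection{The EPPF and the distance between partition priors}

For a partition with $\Kn=k$, and with $\theta=K\gamma$, the two EPPFs are
\begin{align}
P_{K,\gamma}(\cC)&=\frac{\prod_{j=1}^{k-1}(\theta-j\gamma)}{\prod_{n=1}^{N-1}(\theta+n)}\prod_{j=1}^k\prod_{i=1}^{N_j-1}(i+\gamma),\label{eppf}\\
Q_\alpha(\cC)&=\frac{\alpha^{k-1}}{\prod_{n=1}^{N-1}(\alpha+n)}\prod_{j=1}^k(N_j-1)!\,,\label{ewens}
\end{align}
see \citet{Pit06} and \citet[Theorem~2.1]{FMG21}. Note that \eqref{eppf} vanishes for $k>K$. For a dynamic MFM, the ratio $P_\pi(\cC)/Q_\alpha(\cC)$ is the correction factor in Theorem~2.2 of \citet{FMG21}.

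We measure the size of this correction by the total variation distance
\begin{align*}
\dTV(P_\pi,Q_\alpha)=\sup_A|P_\pi(A)-Q_\alpha(A)|=\E_{Q_\alpha}\Bigl(1-\frac{P_\pi(\cC)}{Q_\alpha(\cC)}\Bigr)^{+}.
\end{align*}
If the MFM and the DPM share $f$ and the base distribution, then the distribution of the data given $\cC$ is the same under both. The distance between the two distributions of the data is therefore at most $\dTV(P_\pi,Q_\alpha)$. Equality holds if $y_i=\vartheta_{S_i}$ and the base distribution has no atoms, because the data then reveal $\cC$. Thus $\dTV(P_\pi,Q_\alpha)$ is the smallest bound that is valid for all component distributions, and our results are directly comparable with \eqref{old}.

Under $Q_\alpha$, the variable $\Kn-1$ is a sum of independent Bernoulli variables with success probabilities $q_n=\alpha/(\alpha+n)$, $n=1,\ldots,N-1$. Its mean and variance are
\begin{align*}
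\lambda=\sum_{n=1}^{N-1}q_n,\qquad v=\sum_{n=1}^{N-1}q_n(1-q_n).
\end{align*}
For fixed $\alpha$, both are equal to $\alpha\log N+O(1)$.

\section{The distance between MFMs and DPMs}\label{sec:dist}

\subsection{Matching bounds for dynamic MFMs}

For a dynamic MFM, the distance depends on $N$ and $\alpha$, up to constant factors, only through
\begin{align*}
\Delta=\frac{\lambda(\lambda+1)}{\sqrt{1+v}}.
\end{align*}

\begin{thm}\label{thm:dyn}
Let $P_\pi$ be the partition distribution of a dynamic MFM with $\gamma_K=\alpha/K$ and prior $p(K)$. For all $N\ge2$, all $\alpha>0$ and all priors $p(K)$,
\begin{align*}
\frac1{768}\sum_{K=1}^\infty p(K)\min\Bigl\{1,\frac{\Delta}{K}\Bigr\}
\le\dTV(P_\pi,Q_\alpha)\le
3\sum_{K=1}^\infty p(K)\min\Bigl\{1,\frac{\Delta}{K}\Bigr\}.
\end{align*}
The same bounds hold for the distance between the two induced priors on $\Kn$.
\end{thm}

For fixed $\alpha$ we have $\Delta\sim(\alpha\log N)^{3/2}$. The theorem also covers the extreme cases: $\Delta$ is of order $\alpha\log N$ if $\alpha\log N\le1$, and of order $\min\{N^2,N\sqrt\alpha\}$ if $\alpha\ge N$. We have not tried to optimize the numerical constants.

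The form of $\Delta$ has a simple explanation. The number of clusters of the finite mixture arises by assigning the clusters of a DPM at random to $K$ components. For large $K$, about $\lambda^2/(2K)$ clusters are lost because they share a component with another one. This loss is visible as soon as it is comparable with the standard deviation of $\Kn$.

Theorem~\ref{thm:dyn} replaces \eqref{old} by $C(\log N)^{3/2}/K$. It also rules out a version of \eqref{old} with $\log N$ in place of $\log^2N$. Indeed, for $K=\lceil(\log N)^{3/2}\rceil$ such a bound would tend to zero, while the distance stays bounded away from zero.

\subsection{Exact asymptotics for generalized MFMs}

We now allow an arbitrary prior $\pi$. We let $N\to\infty$ and allow $\alpha$ to depend on $N$, subject to
\begin{align}\label{regime}
\lambda\to\infty,\qquad \alpha/N\to0.
\end{align}
Condition \eqref{regime} says that the expected number of clusters of the DPM diverges and is $o(N)$. It holds for every fixed $\alpha$. To each pair $(K,\gamma)$ we attach the coordinates
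\begin{align}\label{mu}
u=\sqrt\lambda\Bigl(\frac{K\gamma}{\alpha}-1\Bigr),\qquad
h=\lambda^{3/2}\frac{\gamma}{\alpha},\qquad
\mu=(\mu_1,\mu_2)=\Bigl(u-\frac h2,\ \frac{h}{\sqrt{12}}\Bigr),
\end{align}
and to each prior $\pi$ we attach the distance
\begin{align*}
D(\pi)=\dTV\Bigl(\int\cN_2(\mu,I_2)\,d\pi,\ \cN_2(0,I_2)\Bigr).
\end{align*}

\begin{thm}\label{thm:gen}
Under \eqref{regime},
\begin{align*}
\sup_\pi\left|\frac{\dTV(P_\pi,Q_\alpha)}{D(\pi)}-1\right|\longrightarrow0,
\end{align*}
where the supremum is taken over all probability distributions of $(K,\gamma)$.
\end{thm}

Since the error is relative, the theorem remains informative however small the distance is. The coordinate $\mu_1$ is the standardized shift in the number of clusters. The coordinate $\mu_2$ is the standardized shift in the average logarithmic cluster size. It is always positive, which expresses that a finite mixture has more balanced clusters than a DPM. The shift $\mu_1$ can be removed by tuning $\gamma$, whereas $\mu_2$ cannot be removed by tuning or by mixing.

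\section{Consequences for prior specification}\label{sec:prior}

Let $\Phi$ be the standard normal distribution function and let $\Psi(t)=2\Phi(t/2)-1$. The function $\Psi$ is increasing and concave on $[0,\infty)$, and $\Psi(|\mu|)$ is the distance between $\cN_2(\mu,I_2)$ and $\cN_2(0,I_2)$.

\subsection{Choosing the number of components}

For $\gamma=\alpha/K$ we have $u=0$ and $|\mu|=\lambda^{3/2}/(\sqrt3K)$. Theorem~\ref{thm:gen} therefore gives the exact form of the transition from a finite mixture to a DPM.

\begin{cor}\label{cor:sfm}
Under \eqref{regime}, uniformly in $K\ge1$,
\begin{align*}
\dTV(P_{K,\alpha/K},Q_\alpha)=(1+o(1))\,\Psi\Bigl(\frac{\lambda^{3/2}}{\sqrt3\,K}\Bigr).
\end{align*}
In particular, if $\alpha$ is fixed and $K/(\log N)^{3/2}\to\infty$, then
\begin{align*}
\dTV(P_{K,\alpha/K},Q_\alpha)\sim\frac{(\alpha\log N)^{3/2}}{\sqrt{6\pi}\,K}.
\end{align*}
\end{cor}

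If $K$ is much larger than $\lambda$ but much smaller than $\lambda^{3/2}$, then almost all components are empty, and yet the distance tends to one. The next result shows that this is not a defect of the sequence $\alpha/K$. For any given prior on $K$, no other specification of $\gamma$ improves on Theorem~\ref{thm:dyn} by more than a constant factor.

\begin{cor}\label{cor:merge}
Assume \eqref{regime}.
\begin{enumerate}
\item[(a)] For all sufficiently large $N$ and every prior $\pi$,
\begin{align*}
\dTV(P_\pi,Q_\alpha)\ge\frac1{100}\,\E_\pi\min\Bigl\{1,\frac{\lambda^{3/2}}K\Bigr\}.
\end{align*}
\item[(b)] For a sequence of priors $\pi_N$, we have $\dTV(P_{\pi_N},Q_\alpha)\to0$ if and only if $K/\lambda^{3/2}\to\infty$ and $\sqrt\lambda\,(K\gamma/\alpha-1)\to0$, both in $\pi_N$-probability.
\end{enumerate}
\end{cor}

\subsection{Choosing the Dirichlet parameter}

Although the order cannot be improved, the constant can. In computations, $K$ is usually restricted by an upper bound $\Kmax$, and it is natural to ask for the best approximation under this restriction.

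\begin{cor}\label{cor:opt}
Under \eqref{regime}, uniformly in $\Kmax\ge1$,
\begin{align*}
\inf_{\pi:\ \pi(K\le\Kmax)=1}\dTV(P_\pi,Q_\alpha)=(1+o(1))\,\Psi\Bigl(\frac{\lambda^{3/2}}{2\sqrt3\,\Kmax}\Bigr).
\end{align*}
The right-hand side is attained by the finite mixture with $K=\Kmax$ and
\begin{align}\label{optgamma}
\gamma_K=\frac\alpha K\Bigl(1+\frac{\lambda}{2K}\Bigr).
\end{align}
\end{cor}

A comparison with Corollary~\ref{cor:sfm} shows that $K$ components with the parameter \eqref{optgamma} are asymptotically as accurate as $2K$ components with the parameter $\alpha/K$. Making $K$ or $\gamma$ random brings no further gain to first order.

\subsection{A hyperprior on $\alpha$}

\citet{FMG21} recommend a hyperprior on $\alpha$. If the DPM is given the same hyperprior, a small shift in the number of clusters can no longer be detected. The threshold nevertheless persists, and the hyperprior has the same effect as the correction \eqref{optgamma}.

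\begin{thm}\label{thm:hyper}
Let $p(\alpha)$ be a fixed probability density on $(0,\infty)$, and let $K=K_N$ satisfy $K/(\log N)^{3/2}\to c\in(0,\infty)$. Then
\begin{align*}
\dTV\Bigl(\int P_{K,\alpha/K}\,p(\alpha)\,d\alpha,\int Q_\alpha\,p(\alpha)\,d\alpha\Bigr)\longrightarrow\int\Psi\Bigl(\frac{\alpha^{3/2}}{2\sqrt3\,c}\Bigr)p(\alpha)\,d\alpha.
\end{align*}
\end{thm}

\section{Concluding remarks}\label{sec:concl}

A DPM with about $\lambda$ clusters is imitated by a generalized MFM only if the latter has far more than $\lambda^{3/2}$ components. We have determined the distance between the two partition priors up to constants for every dynamic MFM, and asymptotically exactly for every generalized MFM.

Two limitations should be noted. Outside the range \eqref{regime}, we have only the order of the distance, and only for dynamic MFMs. Moreover, the lower bounds concern the partition, and hence the least favorable component distribution. For a fixed smooth family of component densities the upper bounds still apply, but the distance between the distributions of the data may be smaller.

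\appendix
\section{Mathematical derivations}\label{app}

We write $Q=Q_\alpha$ and build the partition by adding one observation at a time. Let $X_n$ be the number of clusters among the first $n$ observations, so that $X_1=1$ and $X_N=\Kn$. Let $n_1,\ldots,n_{X_n}$ be their sizes, and let $B_n=X_{n+1}-X_n$. By \eqref{eppf} and \eqref{ewens}, observation $n+1$ opens a new cluster or joins cluster $j$ with the respective probabilities
\begin{align}\label{pred}
\frac{\theta}{\theta+n}\Bigl(1-\frac{X_n}K\Bigr),\quad\frac{n_j+\gamma}{\theta+n}\quad\text{under }P_{K,\gamma};
\qquad q_n,\quad\frac{n_j}{\alpha+n}\quad\text{under }Q.
\end{align}
Under $Q$, the $B_n$ are independent. We compare counting chains with steps in $\{0,1\}$ by driving them with the same uniform variables. If, at equal states, the first chain never has a larger probability of a step than the second, then it is stochastically smaller.

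\paragraph*{Proof of Theorem~\ref{thm:dyn}: upper bound.}
By convexity it suffices to treat a fixed $K$. Let $P=P_{K,\alpha/K}$, so that $\theta=\alpha$. By \eqref{pred}, $X_n$ is stochastically smaller under $P$ than $\Kn$ is under $Q$. Since $X_n\le n$ and $1-q_n=n/(\alpha+n)$,
\begin{align}\label{aux1}
q_nX_n\le q_n(1-q_n)(\alpha+X_n).
\end{align}
The two transition laws in \eqref{pred} are at total variation distance $q_nX_n/K$. Coupling them step by step and using \eqref{aux1}, we obtain
\begin{align}\label{ub1}
\dTV(P,Q)\le\frac1K\sum_{n=1}^{N-1}\E_P(q_nX_n)\le\frac{v(\alpha+\lambda+1)}K.
\end{align}
The $\chi^2$-divergence of the transition law of $P$ from that of $Q$ equals
\begin{align*}
q_n\frac{X_n^2}{K^2}+\sum_{j=1}^{X_n}\frac{n_j}{\alpha+n}\Bigl(\frac{\alpha}{Kn_j}\Bigr)^2
\le\frac{q_nX_n(X_n+\alpha)}{K^2}\le\frac{q_n(1-q_n)(\alpha+X_n)^2}{K^2}.
\end{align*}
It dominates the corresponding Kullback--Leibler divergence. The chain rule thus gives
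\[
\mathrm{KL}(P\|Q)\le \frac{v\,\E_Q(\alpha+\Kn)^2}{K^2}\le\frac{2v(\alpha+\lambda+1)^2}{K^2},
\]
and Pinsker's inequality yields
\begin{align}\label{ub2}
\dTV(P,Q)\le\frac{\sqrt v\,(\alpha+\lambda+1)}K.
\end{align}
Because $q_n$ is decreasing,
\[
\alpha v=\sum_nnq_n^2\le\sum_{i\le n}q_iq_n\le\tfrac12\lambda(\lambda+1).
\]
Together with $v\le\lambda$, this shows $v(\alpha+\lambda+1)\le\frac32\lambda(\lambda+1)$. Finally, $\min\{1,v^{-1/2}\}\le\sqrt{2/(1+v)}$, so \eqref{ub1} and \eqref{ub2} give $\dTV(P,Q)\le3\Delta/K$. \qed

\paragraph*{Proof of Theorem~\ref{thm:dyn}: lower bound.}
We construct a function of $\Kn$ which separates $Q$ from $P_{K,\alpha/K}$ for all $K$ simultaneously. Put $\kappa=\lambda+1$ and $s=\sqrt{1+v}$, so that $1\le s\le\sqrt\kappa$.

\emph{Step 1: an occupancy problem.} Throw $x$ balls independently and uniformly into $K$ boxes, and let $J_{x,K}$ be $x$ minus the number of occupied boxes. We claim that
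\begin{align}\label{occ}
\E\min\{J_{x,K},s\}\ge\frac1{12}\min\Bigl\{\frac{x(x-1)}K,\ x,\ s\Bigr\}.
\end{align}
This is trivial for $x=1$. For $x\ge2$, let
\[
K'=\max\Bigl\{K,\ x-1,\ \Bigl\lceil \frac{x(x-1)}{2s}\Bigr\rceil\Bigr\},\qquad w=\frac{x(x-1)}{2K'}.
\]
Then $\frac12\min\{x(x-1)/K,x,s\}\le w\le s$, and $J_{x,K}$ is stochastically larger than $J=J_{x,K'}$. By Bonferroni's inequality,
\begin{align*}
\E J=x-K'\bigl\{1-(1-1/K')^x\bigr\}\ge w\Bigl(1-\frac{x-2}{3K'}\Bigr)\ge\frac{2w}3.
\end{align*}
Furthermore, $J$ is at most the number of pairs of balls that share a box. This number is a sum of pairwise independent indicators and has mean $w$, so $\E J^2\le w+w^2\le2sw$. Since $\min\{J,s\}\ge J-J^2/(4s)$, we obtain $\E\min\{J,s\}\ge w/6$, which proves \eqref{occ}.

\emph{Step 2: the test function.} Let $X=1+\sum_nB_n$ be the number of clusters under $Q$. Throw one ball at the start, and another one whenever $B_n=1$. By \eqref{pred}, the number of occupied boxes evolves like the number of clusters under $P_{K,\alpha/K}$. Hence $\Kn$ is distributed under $P_{K,\alpha/K}$ as $X-J_{X,K}$.

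Let $\psi$ be the function that equals $0$ up to $\kappa-3s$, equals $1$ from $\kappa+3s$ onwards, and is linear in between. For $x$ in $\mathcal I=[\kappa-2s,\kappa+3s]$ and $j\ge0$, we have $\psi(x)-\psi(x-j)\ge\min\{j,s\}/(6s)$. As $\psi$ is nondecreasing, \eqref{occ} gives
\begin{align}\label{lb1}
\E_Q\psi(\Kn)-\E_{P_{K,\alpha/K}}\psi(\Kn)\ge\frac{\E\{(X-1)g(X)\}}{72s},
\end{align}
where $g(1)=0$ and $g(x)=I\{x\in\mathcal I\}\min\{x/K,\,1,\,s/(x-1)\}$ for $x\ge2$.

\emph{Step 3: averaging over $X$.} By independence,
\[
\E\{(X-1)g(X)\}=\sum_nq_n\E\,g(X+1-B_n).
\]
The event $|X-\kappa|\le2\sqrt v$ has probability at least $3/4$. On this event, $x=X+1-B_n$ belongs to $\mathcal I$ and satisfies
\begin{align*}
x\ge\max\{2,\kappa-2\sqrt\kappa\}\ge\kappa/4,\qquad x-1\le\kappa+2\sqrt\lambda\le2\kappa.
\end{align*}
Therefore
\begin{align*}
\E\{(X-1)g(X)\}\ge\frac34\min\Bigl\{\frac{\kappa\lambda}{4K},\frac{s\lambda}{2\kappa}\Bigr\}\ge\frac3{32}\min\Bigl\{\frac{\kappa\lambda}K,s\Bigr\}.
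\end{align*}
In the last step we used that $s\lambda/(2\kappa)$ is at least $s/4$ if $\lambda\ge1$, and at least $\kappa\lambda/8$ if $\lambda\le1$. Thus \eqref{lb1} is at least $\min\{1,\Delta/K\}/768$. The function $\psi$ takes values in $[0,1]$ and does not depend on $K$. Averaging over $p(K)$ proves the lower bound for the priors on $\Kn$, and hence for the partitions. \qed

\paragraph*{Preliminaries for Theorem~\ref{thm:gen}.}
Assume \eqref{regime}. Comparison with integrals gives $\lambda/\alpha\ge\log\{(\alpha+N)/(\alpha+1)\}$ and $\sum_nq_n^2\le\alpha$. Hence
\begin{align}\label{small}
\sum_nq_n^2\le\alpha=o(\lambda).
\end{align}
Put $a=\theta/\alpha-1=u/\sqrt\lambda$ and $b=\gamma/\alpha=h/\lambda^{3/2}$. From \eqref{mu},
\begin{align}\label{norms}
|u|\le2|\mu|,\qquad h\le\sqrt{12}\,|\mu|,\qquad|\mu|^2=\int_0^1(u-ht)^2\,dt.
\end{align}
For a partition with $\Kn=k$, the ratio $L=P_{K,\gamma}(\cC)/Q(\cC)$ equals
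\begin{align}\label{LR}
L=\prod_{j=1}^{k-1}(1+a-jb)\ \prod_{n=1}^{N-1}(1+aq_n)^{-1}\ \prod_{j=1}^k\prod_{i=1}^{N_j-1}\Bigl(1+\frac\gamma i\Bigr).
\end{align}
Let $T=\sum_{j=1}^k\sum_{i=1}^{N_j-1}1/i$, and define $Z=(Z_1,Z_2)$ by
\begin{align*}
Z_1=\frac{k-1-\lambda}{\sqrt\lambda},\qquad
Z_2=\sqrt{12}\,\Bigl\{\frac{\alpha T-k(k-1)/2}{\lambda^{3/2}}+\frac{Z_1}2\Bigr\}.
\end{align*}
If every $\log(1+x)$ in $\log L$ is replaced by $x$, the result is exactly
\begin{align}\label{linear}
a(k-1-\lambda)+b\{\alpha T-k(k-1)/2\}=\mu\cdot Z.
\end{align}
The Gaussian counterpart of $L$ is $G_\mu(z)=\exp(\mu\cdot z-|\mu|^2/2)$. We write $L_\pi=\int L\,d\pi$ and $G_\pi=\int G_\mu\,d\pi$. We measure the size of $\pi$ by $\rho=|m_1|+m_2>0$, where
\begin{align*}
m_1=\E_\pi\bigl(\mu\,I\{|\mu|\le1\}\bigr),\qquad m_2=\E_\pi\min\{1,|\mu|^2\}.
\end{align*}
The proof rests on four lemmas.

\begin{lem}\label{lem:gauss}
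For every $\pi$, we have $m_2\le10D(\pi)$ and $\rho\le24D(\pi)$.
\end{lem}

\begin{proof}
Under $\cN_2(\mu,I_2)$, the function $e^{-|z|^2/2}$ has mean $\frac12e^{-|\mu|^2/4}$. Hence $D(\pi)\ge\frac12(1-e^{-1/4})m_2\ge m_2/10$. For a unit vector $\omega$, the function $\sin(\omega\cdot z)$ has mean $e^{-1/2}\sin(\omega\cdot\mu)$, so $|\E_\pi\sin(\omega\cdot\mu)|\le2\sqrt e\,D(\pi)$. Also, $|\E_\pi\sin(\omega\cdot\mu)-\omega\cdot m_1|\le m_2$. Thus $\rho\le2\sqrt e\,D(\pi)+2m_2\le24D(\pi)$.
\end{proof}

\begin{lem}\label{lem:clt}
Under $Q$, the vector $Z$ converges in distribution to $\cN_2(0,I_2)$, and $\E_Q|Z|^2$ is bounded.
\end{lem}

\begin{proof}
Let $\zeta_n=\alpha/n_j$ if observation $n+1$ joins cluster $j$, and $\zeta_n=0$ if it opens a new cluster. Then $\alpha T-k(k-1)/2=\sum_n(\zeta_n-X_nB_n)$. Given the past, $\zeta_n$ has mean $q_nX_n$ and second moment at most $\alpha q_nX_n$. With $\lambda_n=\sum_{i<n}q_i$, write
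\begin{align*}
\zeta_n-X_nB_n=-\lambda_n(B_n-q_n)-(X_n-\lambda_n)(B_n-q_n)+(\zeta_n-q_nX_n).
\end{align*}
The last two terms are martingale differences. Their sums over $n$ have second moments at most $\lambda(\lambda+1)$ and $\alpha\lambda(\lambda+1)$, respectively, and both are $o(\lambda^3)$. Up to an error which tends to zero in $L^2$, we therefore have
\begin{align*}
Z=\frac1{\sqrt\lambda}\sum_{n=1}^{N-1}(B_n-q_n)\,\phi(\lambda_n/\lambda),\qquad\phi(t)=\bigl(1,\sqrt{12}\,(\tfrac12-t)\bigr)^\top.
\end{align*}
The summands are independent and $O(\lambda^{-1/2})$. By \eqref{small}, the covariance matrix differs by $o(1)$ from a Riemann sum for $\int_0^1\phi\phi^\top dt=I_2$, with mesh at most $1/\lambda$. Lindeberg's theorem completes the proof.
\end{proof}

Let $n_0$ be the smallest $n$ with $\lambda_n\ge\lambda/16$. For a fixed $R>0$, define
\begin{align*}
A=\{|Z|\le R,\ X_{n_0}\le\lambda/8\}.
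\end{align*}
Under $Q$, the variable $X_{n_0}$ has mean $\lambda/16+O(1)$ and variance at most $\lambda$. Hence Lemma~\ref{lem:clt} gives $Q(A^c)\to e^{-R^2/2}$.

\begin{lem}\label{lem:inside}
For every fixed $R$,
\begin{align*}
\sup_{K,\gamma}\frac{\E_Q\bigl(I\{A\}\,|L-G_\mu(Z)|\bigr)}{\min\{1,|\mu|^2\}}\longrightarrow0.
\end{align*}
\end{lem}

\begin{proof}
On $A$ we have $k/\lambda\to1$ uniformly. By \eqref{small} and \eqref{norms}, uniformly on $A$ and in $(K,\gamma)$,
\begin{align}
\sum_{j=1}^{k-1}(a-jb)^2&=\frac1\lambda\sum_{j=1}^{k-1}\Bigl(u-\frac{hj}\lambda\Bigr)^2=(1+o(1))|\mu|^2,\label{quad1}\\
\sum_n(aq_n)^2+\sum_{j=1}^k\sum_{i<N_j}\frac{\gamma^2}{i^2}&\le\frac{u^2\alpha}\lambda+\frac{2kh^2\alpha^2}{\lambda^3}=o(1)|\mu|^2.\label{quad2}
\end{align}
The uniformity in \eqref{quad1} holds because the coefficients of this quadratic form in $(u,h)$ converge to those of the positive definite form in \eqref{norms}. Given $\varepsilon>0$, choose $M\ge1$ such that $\exp(Rt-t^2/200)\le\varepsilon$ for all $t\ge M$. Then $G_\mu(Z)\le\varepsilon$ on $A$ whenever $|\mu|>M$. We distinguish four cases.

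\emph{Case 1: $|\mu|\le M$.} On $A$, all factors in \eqref{LR} tend to one uniformly. By \eqref{linear}, \eqref{quad1} and \eqref{quad2},
\begin{align}\label{lan}
\log L=\mu\cdot Z-\tfrac12|\mu|^2+o(1)|\mu|^2.
\end{align}
Since $G_\mu(Z)\le e^{R^2/2}$, it follows that $|L-G_\mu(Z)|=o(1)\min\{1,|\mu|^2\}$ on $A$.

\emph{Case 2: $|\mu|>M$ and $-\frac12\le a\le7$.} If $L>0$, then $k\le K$, and all $a-jb$ with $j<k$ lie in $(-1,7]$. On this interval, $\log(1+x)\le x-x^2/128$. We also use $-\log(1+x)\le-x+x^2$ for $x\ge-\frac12$, and $\log(1+\gamma/i)\le\gamma/i$. By \eqref{linear}, \eqref{quad1} and \eqref{quad2}, we obtain $L\le\exp(R|\mu|-|\mu|^2/200)\le\varepsilon$ on $A$ for large $N$.

In the two remaining cases, $|\mu|\ge\sqrt\lambda/4>M$ for large $N$. It therefore suffices to show that $\E_Q(I\{A\}L)=P_{K,\gamma}(A)$ tends to zero uniformly. Note that $\Kn\ge3\lambda/4$ on $A$ for large $N$.

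\emph{Case 3: $a<-\frac12$.} The probability of a new cluster at step $n$ is at most $\alpha/(\alpha+2n)\le(q_n+q_n^2)/2$. So $\Kn-1$ is stochastically smaller than a sum of independent Bernoulli variables with mean at most $(\lambda+\alpha)/2$. By Chebyshev's inequality, $P_{K,\gamma}(A)=O(1/\lambda)$.

\emph{Case 4: $a>7$.} If $K<3\lambda/4$, then $P_{K,\gamma}(A)=0$. Otherwise, as long as $X_n\le\lambda/8$, the probability of a new cluster is at least
\begin{align*}
r_n=\frac12\cdot\frac{8\alpha}{8\alpha+n}=\frac{4q_n}{1+7q_n}\ge4q_n-28q_n^2.
\end{align*}
Drive the chain by independent uniform variables $U_n$. On the event $X_{n_0}\le\lambda/8$, we then have $\sum_{n<n_0}I\{U_n\le r_n\}\le\lambda/8$. This sum has mean at least $\lambda/4-28\alpha$ and variance at most $4\lambda$. Hence $P_{K,\gamma}(A)=O(1/\lambda)$ again.

The upper limit of the supremum is thus at most $2\varepsilon$, and $\varepsilon$ was arbitrary.
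\end{proof}

Outside $A$ we need only a lower bound on $L$, because the distance is the expectation of $(1-L_\pi)^+$.

\begin{lem}\label{lem:outside}
Let $W=200(1+|Z|)(1+\Kn/\lambda)^3$. For large $N$, every prior $\pi$ and every partition satisfy $(1-L_\pi)^+\le\rho W$. Moreover, $\E_Q(I\{A^c\}W)\le C\,Q(A^c)^{1/4}$, where $C$ depends neither on $N$ nor on $R$.
\end{lem}

\begin{proof}
Take $N$ so large that $\lambda\ge\max\{64,\alpha\}$. We first show that
\begin{align}\label{onesided}
1-L\le-\mu\cdot Z+|\mu|^2W\qquad\text{if }|\mu|\le1.
\end{align}
In this range $|a|\le\frac14$. Suppose that $kb\le\frac14$. Then $a-jb\ge-\frac12$ for all $j<k$. We use $\log(1+x)\ge x-x^2$ for $x\ge-\frac12$ in the first and third products of \eqref{LR}, and $\log(1+x)\le x$ in the second. This gives
\begin{align*}
1-L\le-\log L\le-\mu\cdot Z+\sum_{j<k}(a-jb)^2+2k\gamma^2\le-\mu\cdot Z+40\Bigl(1+\frac k\lambda\Bigr)^3|\mu|^2.
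\end{align*}
If instead $kb>\frac14$, then $1\le16k^2b^2\le192(k/\lambda)^2|\mu|^2$, and \eqref{onesided} follows from $1-L\le1\le-\mu\cdot Z+(1+|Z|)$.

For $|\mu|>1$ we use $1-L\le1$. Integration with respect to $\pi$ gives $1-L_\pi\le|m_1||Z|+m_2W\le\rho W$.

All moments of $\Kn/\lambda$ are bounded, since $\E_Q\exp\{(\Kn-1)/\lambda\}\le\exp\{\lambda(e^{1/\lambda}-1)\}$. The last claim now follows from Lemma~\ref{lem:clt} and H\"older's inequality with exponents $2,4,4$.
\end{proof}

\paragraph*{Proof of Theorem~\ref{thm:gen}.}
Let $F_\pi(z)=(1-G_\pi(z))^+/\rho$ and $Z^*\sim\cN_2(0,I_2)$, so that $D(\pi)=\rho\,\E F_\pi(Z^*)$. The inequalities $1-G_\mu(z)\le-\mu\cdot z+|\mu|^2/2$ and $1-G_\mu(z)\le1$ show that $0\le F_\pi(z)\le1+|z|$.

On the ball $|z|\le R$, we have $|\mu G_\mu(z)-\mu|\le C_R|\mu|^2$ for $|\mu|\le1$, and $|\mu|G_\mu(z)\le C_R$ for $|\mu|>1$, where $C_R\ge1$ depends only on $R$. Hence $|\nabla G_\pi|\le C_R\,\rho$ there. On every ball, the functions $F_\pi$ are therefore bounded and Lipschitz, uniformly in $\pi$ and $N$. Weak convergence is uniform over such a family, and the tails are controlled by the bound on $\E_Q|Z|^2$. So Lemma~\ref{lem:clt} gives
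\begin{align}\label{fin1}
\sup_\pi|\E_QF_\pi(Z)-\E F_\pi(Z^*)|\to0.
\end{align}
On $A$ we use $|(1-L_\pi)^+-\rho F_\pi(Z)|\le\int|L-G_\mu(Z)|\,d\pi$ and Lemma~\ref{lem:inside}. On $A^c$ both terms lie in $[0,\rho W]$, by Lemma~\ref{lem:outside}. Consequently,
\begin{align}\label{fin2}
\limsup_{N\to\infty}\ \sup_\pi\Bigl|\frac{\dTV(P_\pi,Q)}\rho-\E_QF_\pi(Z)\Bigr|\le Ce^{-R^2/8}.
\end{align}
Since $R$ is arbitrary, \eqref{fin1} and \eqref{fin2} show that $\sup_\pi|\dTV(P_\pi,Q)-D(\pi)|/\rho\to0$. The theorem follows because $\rho\le24D(\pi)$. \qed

\paragraph*{Proof of Corollaries~\ref{cor:sfm} and \ref{cor:merge}.}
Corollary~\ref{cor:sfm} is Theorem~\ref{thm:gen} for a point mass, combined with $\Psi(t)\sim t/\sqrt{2\pi}$ as $t\to0$. For Corollary~\ref{cor:merge}, note that
\begin{align}\label{mu2}
\mu_2=\frac{(1+a)\lambda^{3/2}}{\sqrt{12}\,K}>0.
\end{align}
If $|\mu|\le1$, then $|a|\le2/\sqrt\lambda$, and so $\mu_2\ge\lambda^{3/2}/(4K)$ for large $N$. Hence
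\begin{align*}
24D(\pi)\ge\rho\ge\E_\pi\bigl(\mu_2I\{|\mu|\le1\}\bigr)+\pi(|\mu|>1)\ge\tfrac14\E_\pi\min\{1,\lambda^{3/2}/K\},
\end{align*}
and Theorem~\ref{thm:gen} gives (a).

Next, $m_2/10\le D(\pi)\le\E_\pi\min\{1,|\mu|\}$. So the distance tends to zero if and only if $u\to0$ and $\mu_2\to0$ in probability. By \eqref{mu2}, this is the condition in (b). \qed

\paragraph*{Proof of Corollary~\ref{cor:opt}.}
By Theorem~\ref{thm:gen}, we may replace the distance by $D=D(\pi)$. Put $H=\lambda^{3/2}/\Kmax$.

For $K=\Kmax$ and the choice \eqref{optgamma}, we have $a=\lambda/(2K)$ and
\[
\mu=H\Bigl(-\frac a2,\ \frac{1+a}{\sqrt{12}}\Bigr).
\]
If $\Kmax\ge\lambda^{5/4}$, then $|\mu|=(1+o(1))H/\sqrt{12}$, and the concavity of $\Psi$ gives $D=(1+o(1))\Psi(H/\sqrt{12})$. If $\Kmax<\lambda^{5/4}$, then $\Psi(H/\sqrt{12})\to1$, and the bound $D\le1$ suffices.

For the lower bound, let $\pi(K\le\Kmax)=1$. Put $r=\lambda^{1/4}>1$, $t=(1-1/r)H/\sqrt{12}$ and $g=\Psi(t)$. If $a\ge-1/r$, then $\mu_2\ge t$ by \eqref{mu2}. If $a<-1/r$, then $\mu_1<-r$, and the prior probability of this case is at most $m_2\le10D$. Since $\mu_2>0$ in both cases, the set $\{z_2>t/2\}$ shows that
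\[
D\ge(1-10D)g.
\]
The set $\{z_2>t/2\}\cup\{z_1<-r/2\}$ shows that
\[
D\ge g-\delta,\qquad\delta=2\Phi(-r/2).
\]
So either $D\ge g$, or $D/g\ge1-\min\{10g,\delta/g\}\ge1-\sqrt{10\delta}$. Finally, $\delta\to0$, and $g\ge(1-1/r)\Psi(H/\sqrt{12})$ by concavity. \qed

\paragraph*{Proof of Theorem~\ref{thm:hyper}.}
Put $t(\alpha)=\alpha^{3/2}/(\sqrt{12}\,c)$. For the upper bound, let
\[
\varphi_N(\alpha)=\alpha\Bigl(1+\frac{\alpha\log N}{2K}\Bigr).
\]
These maps are increasing and converge to the identity, together with their derivatives, uniformly on bounded sets. Hence the distribution of $\varphi_N(\alpha)$ converges to that of $\alpha$ in total variation. This is immediate if $p$ is continuous with compact support, and it follows in general by approximation in $L^1$. We may therefore replace $P_{K,\alpha/K}$ by $P_{K,\varphi_N(\alpha)/K}$ at a cost of $o(1)$.

For each fixed $\alpha$, the pair $(K,\varphi_N(\alpha)/K)$ has $\mu\to(0,t(\alpha))$. By Theorem~\ref{thm:gen}, its distance from $Q_\alpha$ tends to $\Psi(t(\alpha))$. Convexity and dominated convergence give the upper bound.

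For the lower bound, we use an event that does not involve $\alpha$:
\begin{align*}
\mathcal E_N=\Bigl\{\hat Z>\frac{\Kn^{3/2}}{2\sqrt{12}\,K}\Bigr\},\qquad
\hat Z=\sqrt{12}\ \frac{T-\frac12\Kn\log N}{\sqrt{\Kn}\,\log N}.
\end{align*}
Fix $\alpha$. The definition of $Z_2$ can be rewritten as
\begin{align*}
Z_2=\sqrt{12}\,\lambda^{-3/2}\bigl\{\alpha T-\tfrac12\lambda\Kn-\tfrac12(\Kn-\lambda)(\Kn-\lambda-1)\bigr\}.
\end{align*}
Under $Q_\alpha$ we have $\Kn-\lambda=O_p(\sqrt\lambda)$, and $\lambda=\alpha\log N+O(1)$. Hence $\hat Z-Z_2\to0$ in probability, and the threshold in $\mathcal E_N$ tends to $t(\alpha)/2$. It follows that $Q_\alpha(\mathcal E_N)\to\Phi(-t(\alpha)/2)$.

For the pair $(K,\alpha/K)$, the vector $\mu$ converges and $\mu_2\to t(\alpha)$. By \eqref{lan}, Lemma~\ref{lem:clt} and Le Cam's first and third lemmas \citep[Examples~6.5 and 6.7]{vdV98}, the sequence $P_{K,\alpha/K}$ is contiguous to $Q_\alpha$, and under it $Z_2$ converges in distribution to $\cN(t(\alpha),1)$. Thus $P_{K,\alpha/K}(\mathcal E_N)\to\Phi(t(\alpha)/2)$. The difference between the two probabilities tends to $\Psi(t(\alpha))$, and dominated convergence completes the proof. \qed

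\end{document}
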